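\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\OO{\mathbb O}
\def\HP{\mathbb{HP}}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\fs{\mathfrak s}\def\fj{\mathfrak j}\def\fu{\mathfrak u}
\def\fl{\mathfrak l}\def\fq{\mathfrak q}\def\fa{\mathfrak a}
\def\hg{\widehat{\mathfrak g}}\def\hm{\widehat{\mathfrak m}}
\def\M{\mathcal M}\def\D{\mathcal D}\def\W{\mathcal W}\def\CC{\mathcal C}
\def\N{\mathcal N}\def\F{\mathcal F}\def\LL{\mathcal L}\def\T{\mathcal T}
\def\Bun{\mathrm{Bun}}\def\ad{\mathrm{ad}}\def\Ad{\mathrm{Ad}}
\def\reg{\mathrm{reg}}

\begin{document}
\title{Cotangent Bundles And Wild Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To express wildly ramified geometric Langlands duality through $\D$-modules,
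Witten describes the Hitchin moduli space as a twisted cotangent bundle. He
left this step open for twisted singularities in higher rank. We give a
criterion for it, and show that it can be carried out for every singularity
if and only if the simple gauge group is of type $A$. For every other group
there is a singularity with a topological obstruction. We also describe a
category that replaces twisted $\D$-modules in general, and prove that it has
the infinitesimal isomonodromy property that Witten predicted.
\end{abstract}
\maketitle

\section{Introduction}

In the gauge theory approach to the geometric Langlands program \cite{KW},
\cite{GW}, duality turns a flat ${}^LG$-bundle on a curve $C$ into an
$A$-brane on the Hitchin moduli space $\M$ of $G$. A second step turns the
brane into a twisted $\D$-module. It requires that $\M$, apart from a subset
of high codimension, be a twisted cotangent bundle.

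Witten \cite{W} extended both steps to wild ramification. He obtained the
cotangent bundle for every $G$ when the singularity is untwisted, meaning
that it can be diagonalized without extracting a root of the local
coordinate. He obtained it for twisted singularities when $G=SL(2,\C)$. The
general case is left open in \cite[section 6.2.3]{W}. Another question is
left open in \cite[section 5.4.1]{W}: the duality should commute with
isomonodromic deformation, but what does this deformation do to $\D$-modules?

This paper addresses both questions. The answer to the first is governed by a
symplectic representation $V$ of the reductive group $L$ that the singularity
leaves unbroken. Call $V$ \emph{polarizable} if it has an invariant Lagrangian
subspace. In that case $\M$ is a twisted cotangent bundle of a moduli stack of
bundles with level structure (Theorem \ref{one}). This covers every
singularity in type $A$. For arbitrary $G$ it covers every singularity whose
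irregular part has abelian centralizer, and every irregular part with
sufficiently generic parabolic weights.

Our main results say that the condition cannot be avoided. In large genus,
polarizability for the identity component of $L$ is necessary for $\M$ to be,
outside high codimension, a twisted cotangent bundle of any space of bundles
with additional structure. It is also sufficient, after a finite cover
(Theorem \ref{two}). Moreover, for every simple $G$ not of type $A$, Witten's
own $SL(2,\C)$ singularity, embedded along the highest root, gives a moduli
space that cannot be approximated by a twisted cotangent bundle over any base
at all (Theorem \ref{three}).

Finally, every singularity has a category of modules that reduces to twisted
$\D$-modules when $V$ is polarizable. These categories carry a flat connection
over the space of irregular parts, and it moves the eigenvalue of a Hecke
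eigensheaf isomonodromically (Theorem \ref{four}).

The local groups and the representation $V$ come from J.-K. Yu's construction
of supercuspidal representations \cite{Yu}. So do the ideas of cutting the
group down by a Lagrangian and of using the Heisenberg--Weil representation.
We claim no novelty for these. Ng\^o and Yun \cite{NY} relate general polar
parts to Yu's data, and Yi \cite{Yi} uses such data in local geometric
Langlands. The closest global result is that of Bezrukavnikov, Boixeda
Alvarez, McBreen and Yun \cite{BBMY}, who obtain a twisted cotangent bundle
for homogeneous regular semisimple singularities on $\mathbb P^1$; see also
\cite{BS}, \cite{JY}. Polarizations of untwisted orbits are studied in
\cite{CFRW}. Theorem \ref{one} is a direct extension of this circle of ideas.
To our knowledge, the global obstructions in Theorems \ref{two} and
\ref{three} are new. They were suggested by the absence of polarizations for
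minimal nilpotent orbits outside type $A$ \cite{Jo}, and by the role of
half-hypermultiplets in \cite{GW2}, \cite{BDFRT}. For connections on
categories of $\D$-modules when the curve varies, compare \cite{BZF}.

We do not prove the duality itself, or the physical passage from branes to
modules. Our theorems concern the geometry and the categories needed to state
them, and the proofs use no physical assumption.

Section 2 reviews twisted singularities. Section 3 constructs the cotangent
bundle, section 4 derives the obstructions, and section 5 treats $\D$-modules.
An appendix gives examples.

\section{Review Of Twisted Singularities}

Throughout, $G$ is a connected simple complex group, with Lie algebra $\fg$,
Killing form $(\,,\,)$ and Coxeter number $h$. The curve $C$ is smooth and
projective of genus $g$, and $z$ is a local coordinate at $p\in C$. A
superscript $\circ$ denotes the identity component of a group.

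\subsection{The Local Model}\label{model}
Fix an integer $m\geq1$ and a cocharacter $\lambda$ of $G$. The ratio
$\lambda/m$ is the parabolic weight. Put $t^m=z$, $\zeta=e^{2\pi i/m}$ and
$\sigma=\Ad\,\lambda(\zeta)$. Let $\fg_j$ be the $\zeta^j$-eigenspace of
$\sigma$, and $G_0$ the connected subgroup with Lie algebra $\fg_0$.
Conjugation by $\lambda(t)$ identifies $\fg((z))$ with
\[
\hg=\Big\{\sum a_jt^j\in\fg((t)):\ a_j\in\fg_j\Big\}.
\]
A subscript such as $\geq j$ restricts the powers of $t$. The parahoric group
$P=G_0\ltimes\exp\hg_{\geq1}$ has Lie algebra $\fp=\hg_{\geq0}$. Let
$\langle a,b\rangle$ be the constant term of $(a,b)$. This pairing identifies
the dual $\fp^*$ with $\hg/\hg_{\geq1}$.

A \emph{singularity} consists of $m$, $\lambda$ and a polar part
\begin{equation}\label{polar}
\varphi=\Phi\,\frac{dz}z,\qquad \Phi=\sum_{k=0}^nu_kt^{-k},
\end{equation}
where the $u_k\in\fg_{-k}$ are commuting semisimple elements. Let $H$ be the
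centralizer of $u_1,\dots,u_n$ in $G$. It is a $\sigma$-stable Levi subgroup.
The group
\[
L=H\cap G_0
\]
is open in $H^\sigma$, so it is reductive, though possibly disconnected. As in
the tame case \cite{GW}, we require the residue $u_0$ to be fixed by $L$.

Every irregular part occurs in this way. On a finite cover it can be
conjugated into a Cartan subalgebra, where the deck transformation acts on it
by an element of the Weyl group \cite{BV}, \cite{BY}. Lift that element to an
element of finite order in $G$. After enlarging $m$, the lift has the form
$\lambda(\zeta)$. The requirement on $u_0$ can then be met by making the
weight more generic.

\begin{lemma}\label{refine}
For any polar part \eqref{polar}, an arbitrarily small change of $\lambda/m$
makes $L$ an abelian group that fixes $u_0$.
\end{lemma}
\begin{proof}
Choose a maximal torus $T_L$ of $L^\circ$ whose Lie algebra contains $u_0$.
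After conjugating $\Phi$ by $G_0$, we may suppose that $T_L$ commutes with
$\lambda$. Choose a cocharacter $\eta$ of $T_L$ with the same centralizer in
$G$ as $T_L$. Replace $(m,\lambda,t)$ by $(rm,r\lambda+\eta,t^{1/r})$, with
$r$ larger than all weights of $\eta$ on $\fg$. This leaves
$\Phi\in\fg((z))$ unchanged and replaces $G_0$ by $Z_{G_0}(T_L)$. So the new
$L$ lies in $Z_H(T_L)$, which fixes $u_0$.

The derived Lie algebra of $Z_H(T_L)$ is semisimple and $\sigma$-stable. Its
$\sigma$-fixed vectors lie in ${\rm Lie}\,T_L$, so they are central and
vanish. An automorphism of finite order of a nonzero semisimple Lie algebra
has a nonzero fixed vector \cite{BM}. Hence $Z_H(T_L)$ is a torus.
\end{proof}

\subsection{The Moduli Space}
Let $\OO\subset\fp^*$ be the $P$-orbit of $\Phi$, and $S\subset P$ the
stabilizer. The Hitchin stack $\M$ parametrizes bundles with parahoric
structure $P$ at $p$, together with a Higgs field that is regular away from
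$p$ and has polar part in $\OO$.

Its symplectic structure comes from reduction, as in \cite{Ma}. Take $N>n$ so
large that $P_N=\exp\hg_{\geq N}$ lies in $G[[z]]$. Let $Y$ be the smooth
stack of $G$-bundles with $P_N$-level structure at $p$. Subgroups of $P$ that
contain $P_N$ act on $Y$, and in forming quotients we always take them modulo
$P_N$. For such a subgroup $J$, put $\Bun_J=Y/J$. A point of $T^*Y$ is a bundle
with a meromorphic Higgs field, and we choose signs so that the moment map
$\mu:T^*Y\to\fp^*$ is its polar part. Then
\begin{equation}\label{red}
\M=\mu^{-1}(\OO)/P=\mu^{-1}(\Phi)/S .
\end{equation}

Put $\psi(a)=\langle\Phi,a\rangle$. If $J$ fixes the restriction of $\psi$ to
its Lie algebra $\fj$, the twisted cotangent bundle of $\Bun_J$ is
\begin{equation}\label{tw}
T^*_\psi\Bun_J=\mu^{-1}(\Phi+\fj^\perp)/J .
\end{equation}
This is an affine symplectic deformation of the cotangent bundle in the sense
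of \cite{W}.

\subsection{A Symplectic Representation}
Decompose $\fg=\bigoplus_q\fg[q]$ into joint eigenspaces of
$\ad\,u_1,\dots,\ad\,u_n$. We record the eigenvalues as a polynomial
$q=\sum_{k\geq1}q_kt^{-k}$. Let $\fm^k$ be the sum of the $\fg[q]$ for which
$q$ has a pole of order exactly $k$, and let $\fm^0=\fg[0]={\rm Lie}\,H$.
These spaces are mutually orthogonal and stable under $\sigma$ and $H$. They
give a decomposition $\hg=\bigoplus_k\hm^k$, and
$\fl={\rm Lie}\,L=\fm^0\cap\fg_0$.

For $k\geq1$, $\ad\,u_k$ is invertible on $\fm^k$, while $\ad\,u_i$ vanishes
there for $i>k$. Also, $u_0$ commutes with $\fl$. Therefore
\begin{equation}\label{shift}
\ad\,\Phi:\hm^k_{\geq j}\xrightarrow{\ \sim\ }\hm^k_{\geq j-k}\quad(k\geq1),
\qquad [\Phi,\hm^0_{\geq0}]\subset\hm^0_{\geq1}.
\end{equation}
The form $\psi([a,b])=\langle[\Phi,a],b\rangle$ thus pairs degree $j$ with
degree $k-j$ in $\hm^k$, to leading order. The middle degree is paired with
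itself. We set
\begin{equation}\label{V}
V=\bigoplus_{k>0\ \rm even}(\fm^k\cap\fg_{k/2})\,t^{k/2},\qquad
\omega(a,b)=\psi([a,b]).
\end{equation}
The summands are orthogonal, and on the $k$th one $\omega$ is given by
$([u_k,a],b)$. So $V$ is a symplectic representation of $L$.

\begin{lemma}\label{witt}
For a symplectic representation of a reductive group, the following are
equivalent:
\begin{enumerate}
\item it is polarizable;
\item its class is $X+X^*$ for some virtual representation $X$;
\item each irreducible of symplectic type occurs with even multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3), and write the
representation as $\bigoplus\rho\otimes M_\rho$. If $\rho\not\cong\rho^*$, the
summands for $\rho$ and $\rho^*$ are isotropic and dual, and we take one of
them. If $\rho\cong\rho^*$, then $M_\rho$ has a nondegenerate form whose
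symmetry is opposite to that of $\rho$. In both cases $\dim M_\rho$ is even,
and we take an isotropic subspace of half the dimension.
\end{proof}

\section{Finding A Cotangent Bundle}

\subsection{The Stabilizer}
By \eqref{shift}, the Lie algebra of $S$ is
\[
\fs=\hm^0_{\geq0}\oplus\bigoplus_{k\geq1}\hm^k_{>k}.
\]
We also need the components of $S$.

\begin{lemma}\label{stab}
$S=L\ltimes\exp\fs_{\geq1}$.
\end{lemma}
\begin{proof}
The group $L$ fixes $\Phi$, and stabilizers in unipotent groups are connected.
So it suffices to show that if $\gamma\in G[[t]]$ fixes $\Phi$ modulo
$t\fg[[t]]$, then $\gamma(0)$ fixes $u_1,\dots,u_n$. We prove this for all
connected reductive $G$, by induction on $n$.

For $n\geq1$, the leading term shows that $\gamma(0)$ lies in
$G'=Z_G(u_n)$. Let $\fm$ be the image of $\ad\,u_n$, so that
$\fg=\fg'\oplus\fm$. Write $\gamma=e^b\gamma'$, with $b\in t\fm[[t]]$ and
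$\gamma'\in G'[[t]]$. If $b$ begins with $b_it^i\neq0$, the $\fm$-component of
$\Ad_\gamma\Phi$ begins with $[b_i,u_n]t^{i-n}\ne0$. Hence $i>n$. It follows
that $\gamma'$ fixes $\Phi$, and therefore $\Phi-u_nt^{-n}$, modulo
$t\fg'[[t]]$. Apply the inductive hypothesis to $\gamma'$.
\end{proof}

\subsection{Choosing The Level Structure}
For an $L$-invariant subspace $\Lambda\subset V$, define, following \cite{Yu},
\begin{equation}\label{j}
\fj_\Lambda=\hm^0_{\geq0}\oplus\bigoplus_{k\geq1}\hm^k_{>k/2}\oplus\Lambda
=\fl\oplus\fu_\Lambda .
\end{equation}
Here $\fu_\Lambda$ is the part of positive degree. The extreme cases are
$\Lambda=0$ and $\Lambda=V$.

If $a\in\hm^i$ and $b\in\hm^k$ lie in $\fu_V$, with $i\leq k$, then $[a,b]$
lies in $\hm^0\oplus\dots\oplus\hm^k$ and has degree greater than $k/2$. Thus
\begin{equation}\label{br}
[\fu_V,\fu_V]\subset\fu_0 .
\end{equation}
So $J_\Lambda=L\ltimes\exp\fu_\Lambda$ is a group. It contains $S$ by Lemma
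\ref{stab}.

By \eqref{shift}, $[\Phi,\fj_0]+\hg_{\geq1}=\fj_V^\perp$. Write $\bar a$ for
the $V$-component of $a$, and $\Lambda'$ for the $\omega$-orthogonal of
$\Lambda$. It follows that
\begin{equation}\label{key}
\psi([a,b])=\omega(\bar a,\bar b)\quad(a,b\in\fj_V),\qquad
[\Phi,\fj_\Lambda]+\hg_{\geq1}=\fj_{\Lambda'}^\perp .
\end{equation}
In particular, in the symplectic space $T_\Phi\OO=\fp/\fs$, the subspace
$\fj_0/\fs$ is isotropic with orthogonal $\fj_V/\fs$. In the representation
ring of $L$, this gives
\begin{equation}\label{class}
\fp/\fs=V+X+X^*,\qquad X=\fp/\fj_V .
\end{equation}

\begin{lemma}\label{orbit}
If $\Lambda$ is isotropic, the orbits of $\Phi\in\fp^*$ under $J_\Lambda$ and
under $\exp\fu_\Lambda$ both equal $\Phi+\fj_{\Lambda'}^\perp$.
\end{lemma}
\begin{proof}
The group $J_\Lambda\subset J_{\Lambda'}$ fixes the restriction of $\psi$ to
$\fj_{\Lambda'}$, by the first equation in \eqref{key} and because $L$ fixes
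$\Phi$. So it preserves the finite-dimensional affine space
$\Phi+\fj_{\Lambda'}^\perp\subset\fp^*$. By the second equation, the orbit of
$\Phi$ under $\exp\fu_\Lambda$ is open in this space. It is also closed, as is
every orbit of a unipotent group on an affine variety.
\end{proof}

\begin{theorem}\label{one}
The following are equivalent.
\begin{enumerate}
\item $V$ is a polarizable representation of $L$.
\item There is a group $S\subset J\subset P$, fixing $\psi|_\fj$, such that
$P\times^J(\Phi+\fj^\perp)$ maps isomorphically onto $\OO$.
\end{enumerate}
In this case one may take $J=J_\Lambda$ for any invariant Lagrangian
$\Lambda$, and for every curve there is a symplectic isomorphism of stacks
$\M\cong T^*_\psi\Bun_{J_\Lambda}$.
\end{theorem}
\begin{proof}
If $\Lambda$ is Lagrangian, Lemma \ref{orbit} gives
$\Phi+\fj_\Lambda^\perp=J_\Lambda/S$. This proves (2) and identifies
\eqref{tw} with \eqref{red}. The symplectic forms agree, since both pull back
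to the restriction of the canonical form of $T^*Y$ to $\mu^{-1}(\Phi)$.

Conversely, assume (2). Then $\fj/\fs$ is isotropic in $\fp/\fs$, and it is
Lagrangian because $\dim\OO=2\dim P/J$. It is $L$-invariant. Now
\eqref{class} and Lemma \ref{witt} give (1).
\end{proof}

\subsection{When The Condition Holds}
\begin{prop}\label{cases}
$V$ is polarizable in each of the following cases.
\begin{enumerate}
\item $L$ is abelian. This holds if $H$ is a torus, and it holds for every
polar part with weights as in Lemma \ref{refine}.
\item $G$ is of type $A$.
\item No eigenvalue $q\ne0$ is carried to $-q$ by a power of
$t\mapsto\zeta t$. This holds if \eqref{polar} involves only powers of
$z^{1/r}$ with $r$ odd.
\end{enumerate}
\end{prop}
\begin{proof}
(1) An abelian group has no irreducible of symplectic type.

(2) Write $\sigma=\Ad\,s$ with $s\in GL(E)$. The group $L$ acts on $\fg$
through the image of the centralizer of $s,u_1,\dots,u_n$ in $GL(E)$. This
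centralizer is reductive and is the unit group of a subalgebra of
${\rm End}\,E$, which must therefore be semisimple. So the centralizer is
$\prod GL(E_i)$, and $E$ is a sum of copies of the $E_i$. The constituents of
${\rm End}\,E$ are then trivial, or $\mathfrak{sl}(E_i)$, or
${\rm Hom}(E_i,E_j)$ with $i\neq j$. None is of symplectic type.

(3) The sum of the $\fg[q]$ over an orbit $o$ of $t\mapsto\zeta t$ is stable
under $\sigma$ and $H$. So $V=\bigoplus_oV[o]$ as a representation of $L$, and
$\omega$ pairs $V[o]$ only with $V[-o]$. By hypothesis $o\ne-o$, and we choose
one summand from each pair. An orbit with $o=-o$ has even length, which gives
the last assertion.
\end{proof}

\subsection{The Twisting Class}\label{param}
Let $\Lambda$ be an invariant Lagrangian. The restriction of $\psi$ to $\fl$ is
$(u_0,\cdot)$. It can be written as $\sum c_i\,d\chi_i$, with $c_i\in\C$ and
characters $\chi_i$ of $L$. By \eqref{key}, the formula $\chi(le^a)=\psi(a)$,
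for $l\in L$ and $a\in\fu_\Lambda$, defines a homomorphism
$\chi:J_\Lambda\to\C$. So the twisting is that of the generalized line bundle
$\LL_\psi$ associated with $e^\chi\prod\chi_i^{c_i}$.

The factor $e^\chi$ is the exponential of an additive cocycle and is
topologically trivial. Hence $c_1(\LL_\psi)$ depends only on the residue
$u_0$, as Witten found in the untwisted case.

\section{Topological Obstructions}

Theorem \ref{one} concerns one particular way to build a cotangent bundle. It
leaves open the possibility that another way succeeds after a small subset of
$\M$ is removed. We now examine this.

Cohomology has rational coefficients, and stacks have their usual homotopy
types \cite{No}. We use the following consequence of transversality. If a
closed subset of complex codimension at least $e$ is removed from a smooth
stack, the inclusion of the complement is $(2e-1)$-connected. So it induces an
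isomorphism on $H^i$ for $i\leq2e-2$, and every map from a complex of dimension
at most $2e-1$ can be deformed into the complement.

\subsection{Discarding Bundles With Automorphisms}
Let $\Bun_P^\reg$ be the complement of the closure of the locus where the
automorphism group is larger than the center of $G$. The superscript $\reg$
also denotes preimages of this open set. The next estimate is of a standard
kind; compare \cite{BH} for ordinary bundles.

\begin{lemma}\label{codim}
There is a constant $c\geq1$, depending only on $G,m,\lambda$, such that the
complement of $\Bun_P^\reg$ has codimension at least $g-c$.
\end{lemma}
\begin{proof}
We may assume $g\geq1$. Below, ``bounded'' means bounded above in terms of
$G,m,\lambda$. Since $Y$ is smooth and surjective over both $\Bun_P$ and the
stack of $G$-bundles, we may compute codimensions on $Y$. A point of $Y$ gives
a $G$-bundle $E$, and a vector bundle $\ad_PE$ that agrees with $\ad\,E$ away
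from $p$ and is given by the lattice $\fp$ at $p$.

Suppose first that $0\neq a\in H^0(\ad_PE)$. As a section of $\ad\,E$, it has a
pole of bounded order. Its invariant polynomials are regular on $C$, so the
eigenvalues of $\ad\,a$ are constant. We claim that $E$ has a reduction to a
proper parabolic subgroup, with adjoint bundle $\fq$, such that
$\deg(\ad\,E/\fq)$ is bounded.

If $a$ is nilpotent, take its Jacobson--Morozov filtration at the generic
point and extend the resulting reduction over $C$. The graded pieces satisfy
${\rm gr}_i={\rm gr}_{-i}^*$. For $i>0$, the map
$(\ad\,a)^i:{\rm gr}_{-i}\to{\rm gr}_i$ is generically invertible and has only
a pole of bounded order at $p$. So $\deg{\rm gr}_{-i}$ is bounded. These are
the graded pieces of $\ad\,E/\fq$.

If $a$ is not nilpotent, rescale it so that some eigenvalue has nonzero real
part. The generalized eigenspaces with $\pm{\rm Re}\geq0$ define two proper
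parabolic reductions $\fq^\pm$. The projector with kernel $\fq^+$ onto the
nilradical of $\fq^-$ is a polynomial in $\ad\,a$ with constant coefficients
and degree less than $\dim G$. It gives a generically invertible map
$\ad\,E/\fq^+\to(\ad\,E/\fq^-)^*$ with only a pole of bounded order at $p$. So
the sum of the two degrees is bounded, and the smaller one is too. This proves
the claim.

For a parabolic $Q\ne G$, the stack of $Q$-bundles has dimension
$(g-1)\dim Q+\deg(\ad\,E/\fq)$. The stack of $G$-bundles has dimension
$(g-1)\dim G$. So the locus $H^0(\ad_PE)\ne0$ has codimension at least $g-c$.

Outside this locus, automorphism groups are finite. Let $\gamma$ be a
noncentral automorphism, and $\mathfrak n\neq0$ the sum of its eigenbundles in
$\ad_PE$ with eigenvalue different from $1$. The deformations that preserve
$\gamma$ have codimension $\dim H^1(\mathfrak n)$. The Killing form gives a
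regular, generically invertible map $\mathfrak n\to\mathfrak n^*$, so
$\deg\mathfrak n\leq0$. By Riemann--Roch, $\dim H^1(\mathfrak n)\geq g-1$.
\end{proof}

A parahoric bundle that is not stable also has a reduction of bounded degree.
So, after enlarging $c$, we could require stability in the definition of
$\Bun_P^\reg$. Then $\M^\reg$ would be a gerbe, banded by the center of $G$,
over an open subset of the usual moduli manifold. For this reason the
obstructions below apply to that manifold as well as to the stack.

\subsection{The Tangent Bundle}\label{tangent}
On $Y^\reg$, the group $P/P_N$ acts with finite stabilizers. So $\mu$ maps each
cotangent space onto $(\fp/\hg_{\geq N})^*$, with kernel the cotangent space of
$\Bun_P$. Thus $\M^\reg$ is a smooth Deligne--Mumford stack, and its projection
$\pi$ to $\Bun_P^\reg$ factors as
\begin{equation}\label{factor}
\M^\reg\longrightarrow\Bun_S^\reg\longrightarrow\Bun_P^\reg .
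\end{equation}
The first map is an affine bundle modeled on the pullback of $T^*\Bun_P^\reg$,
and so is a homotopy equivalence. The second has fiber $P/S$.

We get a filtration $\T_1\subset\T_2=\ker d\pi\subset T\M^\reg$ with successive
quotients
\begin{equation}\label{filt}
\pi^*T^*\Bun_P^\reg,\qquad\N,\qquad\pi^*T\Bun_P^\reg .
\end{equation}
Here $\N$ is pulled back from the bundle on $\Bun_S$ associated with $\fp/\fs$.
Functions on $\Bun_P^\reg$ generate translations along the affine bundle. Hence
$\T_1$ is the symplectic orthogonal of $\T_2$, and $\N$ is a symplectic bundle.

\subsection{A Global Converse}
Suppose that $\M$ is approximated by a twisted cotangent bundle whose base
parametrizes parahoric bundles with some additional structure. The fibers are
then Lagrangian and tangent to $\ker d\pi$. We will use nothing else about
them.

Let $2d=\dim\OO$, and put $\M'=\mu^{-1}(\Phi)/S^\circ$. This is an unramified
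cover of $\M$ with group $\pi_0(L)$. Section \ref{tangent} applies to it, with
$S^\circ$ in place of $S$. We need one fact about cohomology.

\begin{lemma}\label{retract}
On each connected component of $\Bun_{S^\circ}$, the characteristic class map
$H^*(BL^\circ)\to H^*(\Bun_{S^\circ})$ has a left inverse that is a
homomorphism of graded rings.
\end{lemma}
\begin{proof}
Replace $Y$ by a connected component. Since $S^\circ/L^\circ$ is contractible,
$H^*(\Bun_{S^\circ})=H^*_{L^\circ}(Y)$.

The cohomology of a component of the stack of $G$-bundles is the free graded
commutative algebra on the K\"unneth components of the characteristic classes
of the universal bundle \cite{AB}, \cite{HS}. As an algebra over $H^*(BG)$, via
the fiber at $p$, it is thus $H^*(BG)\otimes F$ with $F$ free.

Let $T$ be a maximal torus of $G_0$ containing the image of $\lambda$. It lies
in an Iwahori subgroup $I\subset P$, and $I$ is conjugate to the standard
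Iwahori subgroup by a loop that normalizes $T$. So $\Bun_I$ is isomorphic to
the stack of $G$-bundles with a Borel reduction at $p$. The Leray--Hirsch
theorem gives
\[
H^*_T(Y)=H^*(\Bun_I)\cong H^*(BT)\otimes F
\]
as $H^*(BT)$-algebras. The Gysin sequences for the circle factors of $T$ now
show that $H^*(Y)=F$, and that $H_T^*(Y)\to H^*(Y)$ is onto.

The Weyl group of the connected group $G_0$ acts trivially on $H^*(Y)$, and its
invariants in $H^*_T(Y)$ are $H^*_{G_0}(Y)$. By averaging, $H^*_{G_0}(Y)$ maps
onto $H^*(Y)$. Hence so does $H^*_{L^\circ}(Y)$. Lift the free generators of
$F$. By Leray--Hirsch again, we obtain an algebra isomorphism
$H^*(BL^\circ)\otimes F\cong H^*_{L^\circ}(Y)$. Sending the lifted generators
to zero gives the left inverse.
\end{proof}

\begin{theorem}\label{two}
For any singularity and any curve of genus $g>c+2d$, the following are
equivalent.
\begin{enumerate}
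\item $V$ is a polarizable representation of $L^\circ$.
\item For some $J\subset P$ there is a symplectic isomorphism
$\M'\cong T^*_\psi\Bun_J$ over $\Bun_P$.
\item Outside a closed subset of codimension greater than $2d$, the tangent
bundle of $(\M')^\reg$ has a continuous complex Lagrangian subbundle contained
in $\ker d\pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given (1), take an $L^\circ$-invariant Lagrangian $\Lambda$ and put
$J=L^\circ\ltimes\exp\fu_\Lambda$. The proof of Lemma \ref{orbit} gives
$\Phi+\fj^\perp=J/S^\circ$, and (2) follows. Given (2), the fibers of the
twisted cotangent bundle provide (3).

Assume (3). A Lagrangian subbundle contained in $\T_2$ contains $\T_1$. It
therefore gives an exact sequence $0\to\F\to\N\to\F^*\to0$, with $\F$ of rank
$d$. Put $f(x)=\sum_ic_i(\F)x^{d-i}$. Then
\begin{equation}\label{chern}
\prod_w(x+w)=(-1)^df(x)f(-x),
\end{equation}
where $w$ runs over the weights of a maximal torus $T_L\subset L^\circ$ on
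$\fp/\fs$. The coefficients on the left come from $H^*(BL^\circ)$.

All coefficients in \eqref{chern} have cohomological degree at most $4d$. In
these degrees the open set in (3) has the same cohomology as $\Bun_{S^\circ}$,
by \eqref{factor} and Lemma \ref{codim}. So we may choose a component and apply
Lemma \ref{retract}. We obtain \eqref{chern} with a monic polynomial $f$ whose
coefficients lie in $H^*(BL^\circ)$, the ring of Weyl invariants in
$H^*(BT_L)$.

The ring $H^*(BT_L)[x]$ has unique factorization. Hence
$f=\prod_{w\in\Xi}(x+w)$ for a multiset $\Xi$ of weights, and the weights of
$\fp/\fs$ are $\Xi\sqcup-\Xi$. Since $f$ is Weyl invariant, so is $\Xi$. It is
therefore the character of a virtual representation of the connected group
$L^\circ$. Now \eqref{class} and Lemma \ref{witt} give (1).
\end{proof}

\subsection{The Highest Root}\label{high}
We next give singularities for which no assumption on the base is needed.
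Suppose that $G$ is not of type $A$. Let $\theta$ be the highest root, with
$\mathfrak{sl}_2$-triple $e_\theta,\theta^\vee,f_\theta$. For an integer
$b\geq2$, consider
\begin{equation}\label{ex}
\varphi=\big(z^{-b}e_\theta+z^{1-b}f_\theta\big)\,dz .
\end{equation}
This is the singularity of \cite[section 6.2]{W}, placed in this
$\mathfrak{sl}_2$. In the notation of section \ref{model}, we take
\[
m=4,\qquad\lambda=\theta^\vee,\qquad
\Phi=(e_\theta+f_\theta)\,t^{-k},\qquad k=4b-6 .
\]

Let $\fg(i)$, $-2\leq i\leq2$, be the weight spaces of $\theta^\vee$. The space
$\fg(1)\oplus\fg(-1)$ is a sum of doublets, so $\ad(e_\theta+f_\theta)$ is
invertible on it. Since $k/2$ is odd, \eqref{V} gives $V=\fg(1)$ or
$V=\fg(-1)$.

Let $R$ be the derived group of the centralizer of $\theta^\vee$. It fixes
$e_\theta$ and $f_\theta$, because $\fg(\pm2)$ are lines. So $R\subset L$, and
in both cases $V\cong\fg(1)$ as a representation of $R$.

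\begin{lemma}\label{top}
Under a principal homomorphism $SL(2,\C)\to R$, the highest weight of $V$ is
$h-3$, and it has multiplicity one.
\end{lemma}
\begin{proof}
Outside type $A$, exactly one simple root $\alpha$ is not orthogonal to
$\theta$, and $\alpha(\theta^\vee)=1$. The other simple roots are those of $R$.
The roots in $\fg(1)$ are those in which $\alpha$ has coefficient $1$, and in
$\theta$ it has coefficient $2$.

Let $x$ be the semisimple element of the principal $\mathfrak{sl}_2$. It takes
the value $2$ on each simple root of $R$. Since $\theta$ has height $h-1$,
\[
0=\theta(x)=2\alpha(x)+2(h-3).
\]
So $\alpha(x)=-(h-3)$, and every other root in $\fg(1)$ has a larger value. The
weights are symmetric under change of sign, which proves the lemma.
\end{proof}

\begin{theorem}\label{three}
Let $G$ be simple and not of type $A$, take the singularity \eqref{ex}, and let
$g\geq c+2h-5$. Let $Z\subset\M^\reg$ be closed of codimension at least $2h-5$.
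Then the tangent bundle of $\M^\reg\setminus Z$ is not isomorphic to
$\F\oplus\F^*$ for any topological complex vector bundle $\F$.

In particular, $\M^\reg\setminus Z$ has no Lagrangian distribution, and it is
not an open subset of any twisted cotangent bundle.
\end{theorem}
\begin{proof}
Put $r=h-3$. Since $R$ commutes with $\lambda$, it consists of constant loops
in the coordinate $z$. So it acts by automorphisms on the trivial bundle with
its standard $S$-level structure. This gives a map $BR\to\Bun_S$ that pulls
$\N$ back to the representation $\fp/\fs$. The principal homomorphism then
gives
\[
\HP^r\subset BSU(2)\longrightarrow BR\longrightarrow\Bun_S .
\]
By \eqref{factor} and Lemma \ref{codim}, the map
$\M^\reg\setminus Z\to\Bun_S$ is $(4r+1)$-connected. So our map lifts, up to
homotopy, to $\iota:\HP^r\to\M^\reg\setminus Z$.

The complex $K$-ring of $\HP^r$ is $\Z[y]/(y-2)^{r+1}$, where $y$ is the
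tautological bundle of rank two. Since $y$ is self-dual, every class is
self-dual. So every class $X+X^*$ is divisible by $2$. By \eqref{filt} and
\eqref{class},
\[
\iota^*T\M^\reg=V\qquad\hbox{in}\qquad
K(\HP^r)/2=\mathbb F_2[y]/(y^{r+1}).
\]
By Lemma \ref{top}, the class of $V$ in the representation ring $\Z[y]$ of
$SU(2)$ is a monic polynomial of degree $r$. Its image in
$\mathbb F_2[y]/(y^{r+1})$ is nonzero. So $\iota^*T\M^\reg$ is not of the form
$X+X^*$.

A Lagrangian subbundle $\F$ has quotient $\F^*$, and the fibers of a twisted
cotangent bundle provide such a subbundle. This gives the last statement.
\end{proof}

The constant $c$ here depends only on $G$. Theorem \ref{three}, together with
Theorem \ref{one} and Proposition \ref{cases}, proves the dichotomy announced
in the abstract. \emph{The approximation of $\M$ by a twisted cotangent bundle
is possible for all singularities and all curves if and only if $G$ is of type
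$A$.} We do not know whether the tangency assumption in Theorem \ref{two} can
be removed for every individual singularity.

\section{$\D$-Modules And Isomonodromy}

\subsection{A Category For Every Singularity}
From now on, put $J=J_V$, $\fu=\fu_V$ and $U=\exp\fu$. Lemma \ref{orbit} with
$\Lambda=0$ gives
\[
\M=\mu^{-1}(\Phi+\fj_V^\perp)/J_0 .
\]
By \eqref{key}, $J_0$ is the stabilizer of $\psi|_{\fj_V}$ in $J$. So $\M$ is
always the reduction of $T^*Y$ at a coadjoint orbit of $J$, namely the affine
space $J/J_0\cong V$. This orbit can be quantized without a polarization.

Let $\W$ be the Weyl algebra generated by $V$, with relations
$vv'-v'v=\omega(v,v')$. Symmetrized quadratic elements give a Lie algebra
homomorphism $\nu:\mathfrak{sp}(V)\to\W$ with $[\nu(x),v]=xv$. For $a\in\fj_V$
with $\fl$-component $a_0$, set
\[
\kappa(a)=\psi(a)+\bar a+\nu(a_0).
\]
This is a Lie algebra homomorphism $\fj_V\to\W$. For two elements of $\fu$,
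that follows from \eqref{br} and \eqref{key}. For brackets with $\fl$, it
follows from the invariance of $\psi$ and the properties of $\nu$. The action
$\ad\,\kappa$ integrates to $J$, with $L$ acting linearly and $U$ by
translations.

Let $\D_Y$ be the sheaf of differential operators on the square root of the
pullback to $Y$ of the canonical bundle of $\Bun_J$. The action of $J$ gives
operators $a_Y\in\D_Y$. We define $\CC_\Phi$ to be the abelian category of
quasi-coherent $\D_Y\otimes\W$-modules with a $J$-equivariant structure whose
derivative is $a\mapsto a_Y+\kappa(a)$.

\begin{prop}\label{indep}
For every $L$-invariant Lagrangian $\Lambda$, the category $\CC_\Phi$ is
equivalent to that of $\D$-modules on $\Bun_{J_\Lambda}$ twisted by
$K^{1/2}\otimes\LL_\psi$, where $K$ is the canonical bundle. In particular, the
latter category does not depend on $\Lambda$.
\end{prop}
\begin{proof}
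Put $X=J/J_\Lambda$, so that $\Bun_{J_\Lambda}=(Y\times X)/J$. The pullback of
$K^{1/2}\otimes\LL_\psi$ to $Y\times X$ is, equivariantly, the product of the
twisting that defines $\D_Y$ and the twisting $K_X^{1/2}\otimes\LL_\psi$ on
$X$. Let $\D(X)$ be the algebra of differential operators for the second
factor.

Choose an invariant Lagrangian complement $\Lambda^c$ to $\Lambda$. The
exponential map identifies $\Lambda^c$ with $X$ and trivializes the twisting.
In these coordinates $a\in\fu_0$ acts by the scalar $\psi(a)$, the space
$\Lambda^c$ acts by constant vector fields, and $\Lambda$ acts by linear
functions. This identifies $\D(X)$ with $\W$. An element $a\in\fl$ acts by
$\psi(a)$ plus the Lie derivative on half-forms along a linear vector field,
and this Lie derivative is $\nu(a)$. So the map $\fj_V\to\D(X)$ is $\kappa$.

Since $X$ is affine, twisted $\D$-modules on $Y\times X$ are
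$\D_Y\otimes\W$-modules. Descent to the quotient by $J$ is the equivariance
condition that defines $\CC_\Phi$.
\end{proof}

For the unipotent group $U$, equivariance is a property and not additional
data. Indeed, a representation of a finite-dimensional nilpotent Lie algebra
integrates to the unipotent group, in a unique way, exactly when all elements
act locally nilpotently. So an object of $\CC_\Phi$ is a $\D_Y\otimes\W$-module
such that:
\begin{enumerate}
\item[(i)] it is given an $L$-equivariant structure with derivative
$a_Y+\kappa(a)$, $a\in\fl$;
\item[(ii)] for each $a\in\fu$, the operator $a_Y+\kappa(a)$ is locally
nilpotent on its direct image under the affine morphism $Y\to Y/U$.
\end{enumerate}

\subsection{Varying The Irregular Part}
Fix $m,\lambda,u_0$ and the spaces $\fm^k$. Let $\mathcal B$ be the space of
tuples $u=(u_1,\dots,u_n)$ such that $u_k\in\fg_{-k}$ lies in the center of the
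Levi subalgebra $\fm^0\oplus\dots\oplus\fm^{k-1}$ and acts invertibly on
$\fm^k$. This is an open subset of a vector space. In the main case of
\cite{W}, it is the space of irregular parts with regular leading coefficient.

Along $\mathcal B$, the groups $L$ and $J$ and the representation $V$ are
constant, while $\psi$ and $\omega$ vary. Let $A$ be a finite-dimensional local
$\C$-algebra, with maximal ideal $\fa$. For $u\in\mathcal B(A)$, the same
formulas define an $A$-algebra $\W_u$, a homomorphism $\kappa_u$ and an
$A$-linear category $\CC_u$.

A flat connection on a family of categories is a coherent identification of
the fibers at infinitesimally close points. The next theorem provides one.

\begin{theorem}\label{four}
If $u,u'\in\mathcal B(A)$ agree modulo $\fa$, there is a canonical $A$-linear
equivalence $\CC_u\cong\CC_{u'}$ that leaves the underlying $L$-equivariant
$\D_Y$-module unchanged. These equivalences are compatible with composition and
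with change of $A$. They take Hecke eigensheaves to Hecke eigensheaves with the
same eigenvalue on $(C\setminus p)\times{\rm Spec}\,A$.
\end{theorem}
\begin{proof}
Write $\omega_{u'}(v,v')=\omega_u(\beta v,v')$. The operator $\beta$ commutes
with $L$, is self-adjoint for $\omega_u$, and equals $1$ modulo $\fa$. Its
square root $\gamma$, defined by a finite binomial series, has the same
properties. So $\omega_u(\gamma v,\gamma v')=\omega_{u'}(v,v')$, and $\gamma$
induces an $L$-equivariant isomorphism $\W_{u'}\to\W_u$.

On $\fl$ we have $\gamma\kappa_{u'}=\kappa_u$, since $u_0$ is fixed and $\nu$
is natural. So the two versions of (i) agree.

On $\fu$ we have $\gamma\kappa_{u'}\equiv\kappa_u$ modulo $\fa$. An $A$-linear
operator on a module $\F$ is locally nilpotent if and only if it is so on each
of the finitely many quotients $\fa^i\F/\fa^{i+1}\F$. On these quotients the
operators for $u$ and $u'$ coincide. So the two versions of (ii) agree as well,
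and restriction along $\gamma$ is an equivalence.

The same argument applies to any $L$-equivariant symplectic isomorphism that
equals $1$ modulo $\fa$. Two such isomorphisms differ by $e^x$, for a unique
$L$-invariant $x\in\fa\,\mathfrak{sp}(V\otimes A)$. On $\W_u$, the automorphism
$e^x$ is conjugation by the $L$-invariant unit $e^{\nu(x)}$. The action of this
unit is an isomorphism between the two functors. Since $\nu$ is a Lie algebra
homomorphism, the Campbell--Hausdorff formula shows that these isomorphisms
compose correctly. Applying this to the product of the $\gamma$'s for
$u,u',u''$ gives compatibility with composition, including associativity. All
the constructions commute with change of $A$.

Finally, Hecke modifications at points of $C\setminus p$ do not affect the
level structure. The Hecke functors \cite{BD} are computed on the underlying
$\D_Y$-module, and the actions of $L$ and $\W_u$ are carried along by
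functoriality. An eigensheaf structure is a system of isomorphisms of these
underlying modules that commute with $L$ and $\W_u$. The same isomorphisms
commute with $\W_{u'}$ acting through $\gamma$.
\end{proof}

\subsubsection{The Eigenvalue}
Let $\bar u\in\mathcal B(\C)$ be the closed point of $u$, and let
$\F\in\CC_{\bar u}$ be an eigensheaf with eigenvalue $\mathcal E$. The theorem
transports $\F\otimes A$ to an $A$-flat eigensheaf in $\CC_u$, with eigenvalue
$\mathcal E\otimes A$.

An isomonodromic family through $\mathcal E$ extends to a flat connection on
the total space, meromorphic along $p$ \cite{JMU}, \cite{B}. Over
${\rm Spec}\,A$, parallel transport in the parameter directions is a finite
Taylor series, so it too is meromorphic at $p$. It identifies the family,
restricted to $C\setminus p$, with $\mathcal E\otimes A$. Hence \emph{the
eigenvalue of the transported eigensheaf is the isomonodromic deformation of
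$\mathcal E$.}

The identification of underlying modules does not extend to distinct complex
points $u\ne u'$. In that case $\psi_u(a)\neq\psi_{u'}(a)$ for some
$a\in\hm^0_{\geq1}$. The operators $a_Y+\psi_u(a)$ and $a_Y+\psi_{u'}(a)$ in
(ii) cannot both be locally nilpotent on a nonzero module. This agrees with
Witten's expectation that, algebraically, independence of the irregular part
holds only infinitesimally.

\appendix
\section{Examples}

First take $G=SL(2,\C)$ with the singularity \eqref{ex}. Here $\fg(1)=0$, so
$V=0$. The space $\fm^k$ is spanned by $\theta^\vee$ and $e_\theta-f_\theta$.
In the coordinate $t$, the components of $x\theta^\vee+ye_\theta+wf_\theta$
along these vectors are $x$ and $\frac12t^{-2}(zy-w)$. So \eqref{j} consists of
the regular elements with
\[
x\equiv0\pmod{z^{\lfloor b/2\rfloor}},\qquad
zy-w\equiv0\pmod{z^{\lceil b/2\rceil}} .
\]
These are the conditions found in \cite[section 6.2.2]{W}.

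For $G=SL(N,\C)$, the same singularity gives $V=\C^{N-2}\oplus(\C^{N-2})^*$,
which is polarizable. For the other groups, the representations of section
\ref{high} are as follows.
\[
\begin{array}{c|c|c|c}
\fg&{\rm Lie}\,R&V&2h-5\\ \hline
\mathfrak{sp}(2N)&\mathfrak{sp}(2N-2)&\C^{2N-2}&4N-5\\
\mathfrak{so}(2N+1)&\mathfrak{sl}(2)\oplus\mathfrak{so}(2N-3)&
 \C^2\otimes\C^{2N-3}&4N-5\\
\mathfrak{so}(2N)&\mathfrak{sl}(2)\oplus\mathfrak{so}(2N-4)&
 \C^2\otimes\C^{2N-4}&4N-9\\
G_2&\mathfrak{sl}(2)&{\bf 4}&7\\
F_4&\mathfrak{sp}(6)&{\bf 14'}&19\\
E_6&\mathfrak{sl}(6)&{\bf 20}&19\\
E_7&\mathfrak{so}(12)&{\bf 32}&31\\
E_8&E_7&{\bf 56}&55
\end{array}
\]
The smallest case is $G=Sp(4,\C)$, where $V$ is a single doublet and
$\HP^r=S^4$. The proof of Theorem \ref{three} then produces a map from the
four-sphere to $\M^\reg$ on which the second Chern number of the tangent bundle
is odd. In a twisted cotangent bundle, that number is always even.

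\end{document}
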